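\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\FF}{\mathbf F}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\den}{\operatorname{den}}

\begin{document}
\title[Fundamental Fourier coefficients]{The mean square of the fundamental Fourier coefficients of Siegel cusp forms and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for the mean square of the fundamental Fourier coefficients of a Siegel cusp form of degree $n$ and weight $k\ge n+2$. It shows that they make up a positive proportion of the full Rankin--Selberg sum. For odd $n$ the result is unconditional. For even $n$ it uses a power saving in short quadratic character sums, which follows from the Riemann hypothesis for Dirichlet $L$-functions. As applications, we recover the Petersson norm from the fundamental coefficients, and find large fundamental coefficients at matrices with large minimum.
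\end{abstract}
\maketitle

\section{Introduction}
The Rankin--Selberg method gives the mean square of the Fourier coefficients of a Siegel cusp form $F$ of degree $n$ and weight $k$ (see e.g.\ \cite{BR}):
\begin{equation}\label{RS}
\sum_{\det(2T)\le X}\frac{|a(F,T)|^2}{\varepsilon(T)}=\big(c_{n,k}\langle F,F\rangle+o(1)\big)X^k .
\end{equation}
Here $T$ runs over $\mathrm{GL}(n,\Z)$-classes and $\varepsilon(T)$ is the number of automorphs. In arithmetic applications one usually needs $T$ to be \emph{fundamental}. By this we mean that its discriminant ($\det(2T)$ for even $n$, half of that for odd $n$) is odd and square-free.

It is already non-trivial that some fundamental coefficient is non-zero. This was proved by Saha \cite{Sa} in degree $2$, and extended by B\"ocherer and Das to non-cusp forms \cite{BD1} and to all degrees \cite{BD2}. For large values, sign changes and prime discriminants see \cite{JLS,DS,Pr}. The basic method is to fix one Fourier--Jacobi coefficient and pass to an elliptic modular form. The matrices reached in this way contain a fixed sublattice of corank one, and they contribute only $O(X^{k-(n-1)/2})$ to \eqref{RS}.

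The purpose of this paper is to determine the whole contribution of the fundamental matrices. For a Hecke eigenform $F$ we show in Theorem~\ref{main} that
\[
\sum_{\substack{\det(2T)\le X\\ T\text{ fundamental}}}\frac{|a(F,T)|^2}{\varepsilon(T)}=\big(c_{n,k}\,\mathfrak S(F)\langle F,F\rangle+o(1)\big)X^k,
\]
where $\mathfrak S(F)>0$ is an Euler product depending only on the Satake parameters. \textsl{Throughout, $n\ge2$ and $k\ge n+2$.} For odd $n$ nothing more is assumed. For even $n$ we have not been able to avoid one use of the following statement.

\medskip\noindent
\textbf{(H)} \emph{For every $\eta>0$ there is $\beta>0$ such that $\sum_{\ell\le y}\chi(\ell)\ll_\eta y^{1-\beta}$ for all real non-principal characters $\chi \bmod q$ and all $y\ge q^\eta$.}

\medskip\noindent
This is a weak consequence of the Riemann hypothesis for Dirichlet $L$-functions, which is reported as established in \cite[\S1]{WY}. We keep it as an explicit hypothesis.

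\subsection*{Applications}
\textsl{(i)} The fundamental coefficients determine a cusp form in a stable way: the Petersson product is a limit of sums over fundamental $T$ (Corollary~\ref{app1}).

\textsl{(ii)} A non-zero cusp form has infinitely many fundamental coefficients of size $\gg\det(T)^{k/2-(n+1)/4}$ with $\min(T)\gg\det(T)^{1/n}$ (Corollary~\ref{app2}). A fixed Fourier--Jacobi coefficient only reaches matrices of bounded minimum.

\subsection*{Discussion of the proof and the structure of the paper}
We have to run a square-free sieve with the weights $|a(F,T)|^2$. The known pointwise bounds allow all of \eqref{RS} to be concentrated on a very thin set of $T$, so counting the $T$ with $p^2\mid\det(2T)$ is of no use. Small primes are treated in Section~\ref{loc}. For large primes we separate two kinds of divisibility, as in the sieves of Ekedahl \cite{Ek} and Bhargava--Shankar--Wang \cite{BSW}.

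Matrices of corank at least two modulo $p$ are treated in Section~\ref{FJ}, using many Fourier--Jacobi coefficients at once. The others have an integral overlattice of index $p$. In Section~\ref{over} a positivity argument handles these for $p$ slightly beyond $X^{1/4}$.

For larger $p$ we work instead with the square-free part $c$ of the determinant. We have no direct bound for the weight of the condition $c\mid\det(2T)$. But Gauss sums modulo $c$ see this condition \emph{with a sign}, the Hasse invariant, and in Section~\ref{gauss} we control them for $c$ almost up to $X^{1/2}$. If the cofactor of $c$ is a square, reciprocity removes the sign. Other cofactors are suppressed in Section~\ref{tailsec} by a short character sum, in the spirit of Heath-Brown's square sieve \cite{HB1}.

\section{Notation and preliminaries}
\subsection{General notation}
We write $x\sim X$ for $X<x\le2X$, and put $e(x)=e^{2\pi ix}$ and $\sigma=(n+1)/2$. The letter $\epsilon$ denotes an arbitrarily small positive number and $\delta$ some positive number. Implied constants may depend on $F$ and on fixed exponents.

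We identify a half-integral $T>0$ with the lattice $L=\Z^n$ with $Q(x)=T[x]$ and $(x,y)=Q(x+y)-Q(x)-Q(y)$. Sums over $L$ run over isometry classes. Let $A=L^*/L$ and $D=|A|=\det(2T)$. We write $A_p$ for the $p$-part, $A[m]$ for the $m$-torsion, and $\kappa_p=\dim A[p]$. Put
\[
\rho(L)=\frac{D}{\text{exponent of }A},\qquad g(L)=\prod_{p\text{ odd},\ \kappa_p\text{ odd}}p^{(\kappa_p-1)/2}.
\]
Then $g\le\rho^{1/2}$. Moreover $\rho=\max_m|A[m]|/m$, and the maximum is attained at a divisor of $\rho$.

For $(a,m)=1$ let $G(L;a/m)=m^{-n/2}\sum_{v\in L/mL}e(aQ(v)/m)$. We have $|G(L;a/m)|\le|A[m]|^{1/2}$, and the reciprocity law
\begin{equation}\label{recip}
G(L;1/m)=e(n/8)\,D^{-1/2}\sum_{\mu\in A}e(-mQ(\mu)).
\end{equation}
For odd $p\nmid a$, diagonalization shows that
\begin{equation}\label{scale}
\begin{gathered}
G(L;a/p^j)=\Big(\frac a{p^{jn}|A[p^j]|}\Big)G(L;1/p^j),\\
\sum_{\mu\in A_p}e(amQ(\mu))=\Big(\frac a{|A_p/A_p[m]|}\Big)\sum_{\mu\in A_p}e(mQ(\mu)).
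\end{gathered}
\end{equation}

\subsection{Siegel modular forms}
Let $S_k^n$ be the space of cusp forms for $\mathrm{Sp}(n,\Z)$. Unless stated otherwise, $F\in S^n_k$ is a Hecke eigenform. Put
\[
\alpha(L)=|a(F,T)|^2D^{-k}\ll1,\qquad \nu(L)=\alpha(L)/\varepsilon(L).
\]
We call $\sum\nu(L)$ the \emph{mass} of a set of lattices. By \eqref{RS}, each range $D\sim X$ has mass $O(1)$.

We regard $\mathcal X=\mathrm{Sp}(n,\Z)\backslash\mathrm{Sp}(n,\R)$ as the probability space of self-dual lattices $\Lambda$ in $(\R^{2n},\omega)$. Then $F$ lifts to a bounded, rapidly decreasing function $\FF$ on $\mathcal X$. For a Lagrangian subspace $U$ which is rational for $\Lambda$, put
\[
H(\Lambda,U)=\mathrm{covol}(U\cap\Lambda)^{-2},\qquad \hgt(\Lambda)=\max_UH(\Lambda,U).
\]
For the standard $U$, $H$ is $\det \mathrm{Im}\,Z$.

The unipotent group $N_U$ is generated by the transvections $t_{v,x}\colon z\mapsto z+x\,\omega(z,v)v$ with $v\in U$. The Fourier expansion along $N_U$ reads $\FF=\sum_q\FF_q$, where $q$ runs over the positive definite forms on $U$ which are integral on $U\cap\Lambda$. With the appropriate sign of $\omega$,
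\[
\FF_q(\Lambda t_{v,x})=e(xq(v))\FF_q(\Lambda),\qquad |\FF_q(\Lambda)|^2=\alpha(U\cap\Lambda,q)\,w(q),
\]
where $w(q)=\det(2q)^ke^{-4\pi\tr q}$ in an orthonormal basis of $U$. Unfolding gives, for a class function $f$ and a test function $\phi$,
\begin{equation}\label{unf}
\int_{\mathcal X}\sum_UH^\sigma\phi(H)\sum_qf(U\cap\Lambda,q)\,w(q)\,d\Lambda=\sum_L\frac{f(L)}{\varepsilon(L)}\int_0^\infty\phi(y)W(Dy)\frac{dy}y .
\end{equation}
Here $W>0$, $W(y)\ll y$, and $W$ decays rapidly. Its Mellin transform $\widetilde W(s)$ is a constant multiple of $(2\pi)^{-ns}\prod_{0\le j<n}\Gamma(k+s-j/2)$. Unfolding also gives $\mathrm{vol}\{\hgt>R\}\ll R^{-\sigma}$.

For $\gamma\in\mathrm{Sp}(n,\Q)$ let $\varphi(\gamma)$ be the eigenvalue on $F$ of its double coset, divided by the degree. The Satake parameters of $F$ have absolute value at most $p^{(n-1)/2}$. Indeed, by Arthur's classification the standard parameter is $\bigoplus\pi_i[d_i]$, with each $\pi_i$ satisfying the Ramanujan conjecture \cite[Ch.~6, 8]{CL}. We have $d_i\le n$, since $\{0,\pm(k-1),\dots,\pm(k-n)\}$ contains no $n+1$ consecutive integers. Harish-Chandra's bound for spherical functions therefore gives
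\begin{equation}\label{hecke}
\varphi(\gamma)\ll m_1^{-(n+1)/2+\epsilon}m_2^{-(n-1)/2}
\end{equation}
if $\gamma$ has elementary divisors $m_1^{\pm1},m_2^{\pm1},1,\dots,1$ with $m_2\mid m_1$. When $m_2=1$ we write $\varphi(m_1)$.

\subsection{Eisenstein series}\label{eis}
Let $E(\Lambda,s)=\sum_UH(\Lambda,U)^{S}$ with $S=\sigma+s$. It converges for $\mathrm{Re}\,s>0$. With $\xi$ the completed zeta function,
\[
\xi(2S)\prod_{1\le j\le n/2}\xi(4S-2j)\,E(\Lambda,s)
\]
has finitely many poles and is invariant under $S\mapsto\sigma-S$ \cite{Ka,Mi}. Its integral against a rapidly decreasing function has finite order \cite{Mu}. In $\mathrm{Re}\,s\ge-1/8$ the only pole of $E$ is a simple one at $s=0$.

\begin{lem}\label{count}
For all $y>0$ we have $\sum_{U\colon H\sim y}H(\Lambda,U)^\sigma\ll1+y^{1/8}\hgt(\Lambda)^{\sigma-1/8}$.
\end{lem}
\begin{proof}
Represent $\Lambda$ in a Siegel set, with Iwasawa coordinates $y_1\gg\dots\gg y_n\gg1$, so that $\prod y_i\le\hgt(\Lambda)$. Left translation by a bounded element of the maximal unipotent group changes each $H$ by a bounded factor. So it suffices to bound the constant term along the Borel subgroup of $\int_{(1)}e^{s^2}y^{-s}E(\cdot,s)\,ds$. The constant term along the Klingen parabolic is, in terms of $S$,
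\[
y_1^SE_{n-1}(S)+y_1^{\sigma-S}\,\frac{\xi(2S-1)\xi(4S-n-1)}{\xi(2S)\xi(4S-2)}\,E_{n-1}(S-\tfrac12).
\]
Iterate this formula and shift to $\mathrm{Re}\,s=-1/8$. The residue is constant, and on the new line the exponents of all the $y_i$ have real part at most $\sigma-1/8$.
\end{proof}

\subsection{Jacobi forms}\label{jac}
Let $u\in L^*$ be primitive, $M=L\cap u^\perp$, $B=M^*/M$ and $N=|B|$. A vector $z\in L$ with $(z,u)=1$ has the form $\mu+2tu$, with $\mu\in M^*$ and $t=1/(4Q(u))$. Thus pairs $(L,u)$ correspond to triples $(M,\mu,t)$ with $\mu\in B$ and $0<t\in\Z-Q(\mu)$, compatibly with isometries. We have $D=2tN$ and $\rho(L)\mid N$.

Write $a(\mu,t)$ for the corresponding coefficient of $F$. The theta components $h_\mu=\sum_ta(\mu,t)e(t\tau)$ of the Fourier--Jacobi coefficient of index $M$ form a vector-valued cusp form $h$ of weight $k'=k-\frac{n-1}2$. It transforms by the dual Weil representation $\varrho=\bigotimes_p\varrho_p$ of $B$. Let $\gamma$ have bottom row $(c,d)$. We use the following facts \cite{St}.

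\begin{itemize}
\item The entries of $\varrho_p(\gamma)$ are bounded by $(|B_p[c]|/|B_p|)^{1/2}$.
\item For odd $p\nmid c$, the vector $\varrho_p(\gamma)^{-1}\delta_0$ is $|B_p|^{-1/2}e(\pm d\bar cQ(\mu))$, up to a root of unity. For odd $p\mid c$ it is supported on $pB_p=B[p]^\perp$.
\item The conjugate by $\varrho_p(\gamma)$ of multiplication by a character permutes the $\delta_\mu$, up to phases.
\end{itemize}

Let $\mathcal F$ be the standard fundamental domain and $K>0$. Let $\Gamma(\tau)$ be the set of $\gamma\in\Gamma_\infty\backslash\mathrm{SL}(2,\Z)$ with $\mathrm{Im}\,\gamma\tau\sim1/K$. It has $O(1+K)$ elements. For $\Sigma\subset B$, Parseval's formula gives
\begin{equation}\label{strip}
\sum_{\mu\in\Sigma,\ t\sim K}|a(\mu,t)|^2t^{-k'}\ll\frac1K\int_{\mathcal F}\sum_{\gamma\in\Gamma(\tau)}\|1_\Sigma\varrho(\gamma)h(\tau)\|^2y^{k'}\frac{dxdy}{y^2},
\end{equation}
\begin{equation}\label{fund}
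\int_{\mathcal F}|h_\mu|^2y^{k'}\frac{dxdy}{y^2}\ll\sum_t|a(\mu,t)|^2t^{1-k'}e^{-t}.
\end{equation}
Note that $|a(\mu,t)|^2t^{-k'}=(2N)^k\alpha(L)\,t^{\sigma-1}$.

\section{Local densities}\label{loc}
Let $n(R)$ be translation by $R\in\mathrm{Sym}_n(\Q)$. The function $\varphi(n(R))$ is positive definite and factors over the primes. So it is the Fourier transform of a probability measure $\mathfrak m=\bigotimes_p\mathfrak m_p$ on the half-integral matrices over $\widehat\Z$.

\begin{lem}\label{equi}
Let $\psi$ be a class function which depends only on $T\bmod m$, with $0\le\psi\le1$. Then
\begin{gather*}
\sum_L\nu(L)\psi(L)W(D/X)=\|\FF\|^2\,\mathfrak m(\psi)+O(m^{O(1)}X^{-\delta}),\\
\sum_{D\le X}\nu(L)\psi(L)D^k=\big(c_{n,k}\langle F,F\rangle\,\mathfrak m(\psi)+o_m(1)\big)X^k.
\end{gather*}
For a sum of orthogonal eigenforms the main terms add. If $\mathfrak m(\psi)=0$, then $\psi(T)a(F,T)=0$ for all $T$.
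\end{lem}
\begin{proof}
Write $\psi(T)=\sum_R\hat\psi(R)e(\tr TR)$ and put $\FF_\psi(x)=\sum_R\hat\psi(R)\FF(n(R)x)$. This is a function of level $m^2$ with coefficients $\psi(T)a(F,T)$. We have $\langle\FF_\psi,\FF\rangle=\mathfrak m(\psi)\|\FF\|^2$ and $\|\FF_\psi\|^2=\mathfrak m(\psi^2)\|\FF\|^2$, which gives the last assertion. Also $\FF_\psi$ is orthogonal to every form of level one which is orthogonal to $F$.

The first sum is the average, over $Y$ modulo $\mathrm{GL}(n,\Z)$ with $\det Y=1/X$, of the integral of $\FF_\psi\overline\FF$ over the closed horosphere at $Y$. Expanding horospheres equidistribute with a power saving \cite[Prop.~2.4.8]{KM}. The rate of mixing is independent of the level by property (T), so the error is polynomial in $m$ and in the eccentricity of the reduced matrix $Y$. The $Y$ of large eccentricity have polynomially small measure. This proves the first formula. The second follows by Wiener's Tauberian theorem, since $\widetilde W(it)\ne0$.
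\end{proof}

\begin{lem}\label{small}
There is $\eta_1>0$ such that $\sum_{D\sim X}\nu(L)|A[m]|\ll m^\epsilon$ for $m\le X^{2\eta_1}$.
\end{lem}
\begin{proof}
By Lemma~\ref{equi} it suffices to bound $\mathfrak m_p(|A[p^j]|)$. This is $p^{jn}$ times the mean of $\varphi(n(R))$, where $R=(vw^t+wv^t)/p^j$ and $v,w\in(\Z/p^j)^n$. Let $v,w,v\wedge w$ have contents $p^a,p^b,p^{a+b+c}$. This has probability $O(p^{-n(a+b)-(n-1)c})$. With $i=j-a-b$, we may apply \eqref{hecke} with $m_1\gg p^i$ and $m_2\gg p^{i-2c}$. Since
\[
ni-(n-1)c-\tfrac{n+1}2i-\tfrac{n-1}2(i-2c)=0,
\]
each triple $(a,b,c)$ contributes $O(p^{j\epsilon})$.
\end{proof}

\section{Fourier--Jacobi coefficients and non-cyclic discriminant groups}\label{FJ}
\subsection{The choice of indices}\label{choice}
Fix small constants $\theta>0$ and $\epsilon_0=\epsilon_0(n)>0$, and put $K_i=X^{\theta(\epsilon_0/3)^i}$ for $0\le i\le n$. The $n+1$ intervals $[K_i^{\epsilon_0},K_i^2]$ are disjoint. So for each $L$ with $D\sim X$, one of them contains no successive minimum of $Q$. We treat each $K=K_i$ separately, and write $\lessapprox$ for an inequality up to a factor $X^\epsilon K^{O_n(\epsilon_0)}$.

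Let $L_1$ be the primitive sublattice spanned by the minima below $K^{\epsilon_0}$, and put $\Delta=|L_1^*/L_1|\lessapprox1$. If $L_1$ has rank $n-1$, then $g(L)\le\Delta$. Applying \eqref{strip} and \eqref{fund} with $M=L_1$ and $t\asymp X/\Delta$, we see that such $L$ contribute $O(X^{-1/4})$ to $\sum\nu g$. We discard them.

Call a primitive $u\in L^*\cap L_1^\perp$ \emph{good} if $t\sim K$ and if, for every $p\mid D$, it maximizes $|Q|_p$ on $L^*\cap L_1^\perp$.

\begin{lem}\label{good}
There are $\gtrapprox X^{1/2}K^{-n/2}$ good vectors. For good $u$ and $p\mid D$ we have $2\Delta\mu_p=0$. If moreover $p\nmid2\Delta$, then $\dim B[p]=\kappa_p-1$.
\end{lem}
\begin{proof}
The lattice $L^*\cap L_1^\perp$ has rank at least two, covolume $\sqrt{\Delta/D}$, and a basis with $Q\ll K^{-2}$. So the shell $t\sim K$ has $\gtrapprox X^{1/2}K^{-n/2}$ points, and a positive proportion of it is tiled by coordinate boxes of side $\asymp K^{1/2}$. We must remove a proper quadric modulo each $p\mid D$, and the zero vector modulo the other primes. Use the fundamental lemma of the sieve for $p\le(\log X)^2$ and a union bound for larger $p$. A proportion $\gg X^{-\epsilon}$ remains.

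Since $\Delta L^*\subset L_1+(L^*\cap L_1^\perp)$, maximality gives $\Delta u/Q(u)\in L\otimes\Z_p$. Hence $2\Delta\mu_p=0$. If $p\nmid2\Delta$, then $L\otimes\Z_p$ is the orthogonal sum of $M\otimes\Z_p$ and a line of norm $t$. Here $p\mid t$, because $L^*\cap L_1^\perp$ maps onto $A_p$.
\end{proof}

Consequently, for every $f\ge0$ supported on the lattices under consideration,
\begin{equation}\label{spread}
\sum_L\nu(L)f(L)\lessapprox\sum_{M\colon N\asymp X/K}\frac1{\varepsilon(M)\sqrt N}\sum_{(\mu,t)\text{ good}}\alpha(L)f(L)\,t^{\sigma-1}.
\end{equation}
For odd square-free $d$ put $M_d=M^*\cap\frac1dM$ and $\mathcal S_d=\{x\in M_d: Q(x)\le1\}$. Let $\den(x)$ be the denominator of $Q(x)$.

\begin{lem}\label{short}
We have $|\mathcal S_d|\ll|B[d]|^{1/2}$ and $\sum_{x\in\mathcal S_d}\den(x)^{-1/2}\ll|B[d]|^{1/2-1/(10n)}$.
\end{lem}
\begin{proof}
A sublattice $J\subset M_d$ pairs integrally with $J\cap M$, which has index at most $|B[d]|$ in $J$. So $\mathrm{covol}(J)\ge|B[d]|^{-1/2}$, and the first bound follows from Minkowski's second theorem.

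The set $\mathcal S_d$ lies on $O(|\mathcal S_d|^{1-1/n})$ lines parallel to a shortest vector. On each line $Q$ takes every value at most twice. So only $O(Z^2|\mathcal S_d|^{1-1/n})$ points have $\den(x)\le Z$. Take $Z=|\mathcal S_d|^{2/(5n)}$.
\end{proof}

\subsection{Non-cyclic groups}
\begin{prop}\label{noncyc}
We have $\sum_{D\sim X}\nu(L)g(L)\ll X^\epsilon$. Moreover there is $\delta_0=\delta_0(n)>0$ such that, for $0<\eta<1$,
\[
\sum_{D\sim X,\ \rho(L)\ge X^\eta}\nu(L)g(L)\ll X^{-\delta_0\eta}.
\]
\end{prop}
\begin{proof}
Take $\theta=\eta/(20n(n+3))$, and apply \eqref{spread} with $f=g\cdot1_{\rho\ge X^\eta}$. For a good pair let $r$ be the product of the primes dividing $(N,D)$. Put $B_r=\bigoplus_{p\mid r}B_p$, and let $\mu_0$ be the component of $\mu$ in $B_r$. Let $r_1$ be the product of the $p\nmid2\Delta$ for which $\kappa_p$ is odd and at least $3$. Then
\[
|B_r|\ge X^\eta,\qquad g(L)\lessapprox|B[r_1]|^{1/2}.
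\]
For $p\mid r_1$, the dimension of $B[p]$ is even and positive, and $\mu_{0,p}=0$. Given $M$, there are $\lessapprox1$ choices of $(r,r_1,\mu_0)$. We fix one.

\smallskip\noindent\emph{Step 1: a weighted large sieve.} Define a function $b\ge1$ on $B$ by
\[
b(\mu)=\sum_{d\mid r_1}|B[d]|^{-1/2}\sum_{x\in\mathcal S_d}\prod_{p\mid d}b_{p,x}(\mu),\qquad b_{p,x}=p\,1_{x_p^\perp}-(p-1)1_{B[p]^\perp}\ge0,
\]
where $x_p$ is the component of $x$ in $B[p]$. For $\gamma\in\Gamma(\tau)$ let $\phi_\gamma=\bigotimes_{p\mid r}\varrho_p(\gamma)^{-1}\delta_{\mu_{0,p}}$. Each term of $\langle b\phi_\gamma,\phi_{\gamma'}\rangle$ is a product over $p\mid r$, which we estimate by \S\ref{jac}.

Let $\gamma=\gamma'$. The factor at $p\mid d$ is at most $1$ if $x_p\neq0$, and at most $p$ otherwise. Since $|B[p]|\ge p^2$,
\[
\langle b\phi_\gamma,\phi_\gamma\rangle\ll\sum_{d'\mid d\mid r_1}\frac d{d'}\,\frac{|B[d']|^{1/2}}{|B[d]|^{1/2}}\ll X^\epsilon.
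\]

Let $\gamma\ne\gamma'$. The lower left entries of $\gamma,\gamma',\gamma'\gamma^{-1}$ are non-zero, and of size $O(\sqrt K)$, $O(\sqrt K)$, $O(K)$. Expanding $b_{p,x}$ in characters, we find that the product is $\ll X^\epsilon K^nd\,|B_r|^{-1/2}$.

There is a second bound. If $p\mid d$ divides none of these three entries, the $p$-component of $\phi_\gamma\overline{\phi_{\gamma'}}$ is $|B_p|^{-1}e(aQ(\mu))$ up to a phase, with a unit $a$. Its sum over $x_p^\perp$ is a Gauss sum of modulus at most $(|B_p|\den(x_p))^{-1/2}$. Its sum over $B[p]^\perp$ is at most $p^{-2}$. So the factor at $p$ is at most $2\den(x_p)^{-1/2}$. At the other $p\mid d$ it is at most $p$. Thus the product is also $\ll X^\epsilon K^2\den(x)^{-1/2}$.

Use the first bound for $d\le|B_r|^{1/4}$ and the second for larger $d$. By Lemma~\ref{short},
\[
\langle b\phi_\gamma,\phi_{\gamma'}\rangle\ll X^\epsilon K^{n+2}|B_r|^{-1/(20n)}\le X^\epsilon/K.
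\]
Schur's test now gives $\sum_\gamma|\langle v,\phi_\gamma\rangle|^2\ll X^\epsilon\|b^{-1/2}v\|^2$ for all $v\in\mathbf C[B_r]$. The $\varrho_p$ with $p\nmid r$ are unitary, so \eqref{strip} and \eqref{fund} yield
\begin{equation}\label{gain}
\sum_{\mu_r=\mu_0,\ t\sim K}\alpha(L)\,t^{\sigma-1}\ll\frac{X^\epsilon}K\sum_{\mu,t}\frac{\alpha(L')}{b(\mu)}\,t^\sigma e^{-t}.
\end{equation}
Here $L'$, with group $A'$ of order $D'$, is the lattice of $(M,\mu,t)$ on the right.

\smallskip\noindent\emph{Step 2: summing over $M$.} Fix $L'$, and consider its primitive dual vectors $u$ with $t\sim t_0$. Let $d$ be the product of the $p\mid r_1$ with $A'[p]\perp u$. Let $d_1$ be the product of the $p\mid r_1$ with $\mu\notin B[p]^\perp$. Comparing the radicals of $M$ and $L'$ modulo $p$, we find:
\begin{itemize}
\item $d_1\mid d$ and $A'[d]\cong B[d]\cap\mu^\perp$. This group has order $|B[d]|/d_1$, so $d\mid D'$.
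\item $\dim A'[p]=\dim B[p]+1$ for $p\mid r_1/d$. Hence $|B[r_1]|^{1/2}\le g(L')|B[d]|^{1/2}$.
\end{itemize}
The vector $u$ lies in the dual of $L'_d=L'^*\cap\frac1dL'$. Let $\mathcal N_d$ be the number of vectors of this dual lattice with $Q\le1/(4t_0)$. A vector of $L'_d$ with $Q\le t_0$ lies in $M_d$ and pairs integrally with $\mu$. For such a vector $x$ we have $\prod_{p\mid d}b_{p,x}(\mu)=d_1$. By Mahler's duality theorem,
\[
\mathcal N_d\ll t_0^{-n/2}\,\frac{d_1\sqrt{D'}}{|B[d]|}\,\#\{x\in L'_d:Q(x)\le t_0\}\ll\frac{(1+t_0)^n}{t_0^{n/2}}\,\frac{b(\mu)\sqrt{D'}}{|B[d]|^{1/2}}.
\]
Since $D'=2tN$, it follows that
\[
\frac{|B[r_1]|^{1/2}}{\sqrt N}\,\frac{t^\sigma e^{-t}}{b(\mu)}\ll\frac{g(L')}{\mathcal N_d}\,t_0e^{-t_0/2}.
\]
Each $d\mid D'$ arises from at most $\mathcal N_d$ vectors $u$, and $D'\asymp t_0X/K$. So \eqref{spread} and \eqref{gain} give
\[
\sum_L\nu(L)f(L)\lessapprox\frac1K\sum_{t_0\text{ dyadic}}t_0e^{-t_0/2}\sum_{D'\asymp t_0X/K}\nu(L')g(L').
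\]

\smallskip\noindent\emph{Step 3.} Let $\lambda\ge0$ be least such that $\sum_{D\sim X}\nu g\ll X^{\lambda+\epsilon}$. For small $\epsilon_0$ we have shown that the terms with $\rho\ge X^\eta$ contribute $O(X^{\lambda-\delta_0\eta})$. The other terms contribute $O(X^{\eta/2})$. Hence $\lambda\le\eta/2$ for all $\eta$, and $\lambda=0$.
\end{proof}

\subsection{Multiples of a large integer}
\begin{prop}\label{mult}
Let $n$ be odd and $0<\eta<1$. There is $\delta>0$ such that, uniformly for odd square-free $q\ge X^\eta$, the $L$ with $D\sim X$ and $q\mid D$ have mass $O(X^{-\delta})$.
\end{prop}
\begin{proof}
By Proposition~\ref{noncyc} we may assume $\rho\le X^{\eta/2}$. Take $\theta=\eta/4$ in \S\ref{choice}. For a good pair, Lemma~\ref{good} gives $q'=q/(q,N)\ge q/(\Delta\rho)\ge K$.

The $h_\mu$ are cusp forms of integral weight for $\Gamma(2N)$. Let $h[D]$ be the vector of the $a(\mu,t)t^{(1-k')/2}$ with $t=D/(2N)$. With the normalized Hecke operators $T_m$ and the diamond operators $R_d$,
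\[
h[q'D]=\sum_{d\mid(q',D)}\mu(d)\,(h|T_{q'/d}R_d)[D/d],
\]
where $\mu(d)$ is the M\"obius function. Each $h|T_{q'/d}R_d$ again transforms by a unitary representation of $\mathrm{SL}(2,\Z)$. By Deligne's bound its Petersson norm is $\ll X^\epsilon\|h\|$. Apply \eqref{strip} to these forms, at the scales $K/(q'd)\le1$. Together with \eqref{fund} this gives
\[
\sum_{t\sim K,\ q'\mid D}\alpha(L)\,t^{\sigma-1}\ll\frac{X^\epsilon}K\sum_{\mu,t}\alpha(L')\,t^\sigma e^{-t}.
\]
Step 2 above, with $r_1=1$, now shows that the mass is $\lessapprox1/K$.
\end{proof}

\section{Interlude on overlattices}\label{over}
For odd $p$ let $o_p(L)$ be the number of overlattices of index $p$ on which $Q$ is integral. It is the number of isotropic lines in $A[p]$. Hence $o_p\le2g(L)$ if $p^4\nmid D$. Put $\eta_0=1/(32\sigma)$.

\begin{prop}\label{overl}
For $2\le P\le X^{1/4+\eta_0}$ we have $\sum_{p\sim P}\sum_{D\sim X}\nu(L)o_p(L)\ll P^{-\eta_0}$.
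\end{prop}
\begin{proof}
For $0\ne v\in\Lambda/p\Lambda$ let $\mathcal N(v)$ be the set of the $p$ self-dual lattices $\Lambda'$ with $\Lambda+\Lambda'=\Lambda+\Z v/p$. Let $f(v)$ be the mean of $\FF$ on $\mathcal N(v)$, and $f(0)=0$. Put $\hat f(z)=p^{-2n}\sum_vf(v)e(\omega(v,z)/p)$. Distinct members of $\mathcal N(v)$ are neighbours of each other. So by \eqref{hecke},
\begin{equation}\label{pars}
\int_{\mathcal X}\sum_z|\hat f(z)|^2\,d\Lambda\ll\frac1p+|\varphi(p)|\ll\frac1p,\qquad|\hat f(0)|^2\ll\varphi(p)^2\ll p^{-n-1+\epsilon}.
\end{equation}
Let $\bar U$ be the image of $U\cap\Lambda$ modulo $p$, and consider
\[
\mathcal O_p(y)=p^{n-1}\int_{\mathcal X}\sum_{U\colon H\sim y}H^\sigma\sum_{z\in\bar U}|\hat f(z)|^2\,d\Lambda .
\]
The innermost sum is the mean square of the averages of $f$ over the $p^n$ cosets $v+\bar U$. For $v\notin\bar U$, the $p^{n+1}$ lattices $\Lambda'$ belonging to this coset form one orbit of the stabilizer of $\Lambda$ in $N_U$. So the average is $\sum\FF_q(\Lambda')$, over the $q$ which are integral on $U\cap\Lambda$. Each sublattice of index $p$ in $U\cap\Lambda$ occurs as $U\cap\Lambda'$ for $p-1$ cosets. By \eqref{unf},
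\begin{equation}\label{Op}
\mathcal O_p(y)=\Big(1-\frac1p\Big)\sum_L\nu(L)o_p(L)\int_y^{2y}W(Dx/p^2)\frac{dx}x+\Theta,\qquad0\le\Theta\ll\frac1p .
\end{equation}

Define a measure on $\mathcal X$ by
\[
\mathfrak n(\Phi)=\sum_{p\sim P}p^{-2}\int_{\mathcal X}\sum_{z\ne0}|\hat f(z)|^2\sum_{\Lambda'\in\mathcal N(z)}\Phi(\Lambda')\,d\Lambda.
\]
By \eqref{pars} its total mass is $O(1/P)$. If $z\in\bar U$, exactly one $\Lambda'\in\mathcal N(z)$ has $H(\Lambda',U)=p^2H(\Lambda,U)$. In all other cases $H(\Lambda',U)\le H(\Lambda,U)$. We claim that
\begin{equation}\label{cusp}
\mathfrak n\{\hgt\sim R\}\ll\min(P^{-1},P^\epsilon R^{-\sigma}).
\end{equation}
We may assume $R\ge P^\epsilon$. Choose $U$ attaining $\hgt(\Lambda')$. The terms with $H(\Lambda,U)\ge H(\Lambda',U)$ contribute $\ll\sum_{p\sim P}p^{-1}\mathrm{vol}\{\hgt>R\}$, since $\FF$ is bounded. The other terms contribute $\ll R^{-\sigma}\sum_{p\sim P}\mathcal O_p(R/p^2)$. In \eqref{Op} only $D<p^4$ then matters, by the decay of $W$. There $o_p\le2g$, and Proposition~\ref{noncyc} proves the claim.

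Now use \eqref{Op} with $y=p^2/X$, then Lemma~\ref{count} at $\Lambda'$, and then \eqref{cusp}. The sum in the proposition is
\[
\ll\sum_{p\sim P}\mathcal O_p(p^2/X)\ll P^{-1+\epsilon}+\Big(\frac{P^4}X\Big)^{1/8}\mathfrak n(\hgt^{\sigma-1/8})\ll P^{-1+\epsilon}+\Big(\frac{P^4}X\Big)^{1/8}P^{-4\eta_0+\epsilon}.
\]
Since $P^4/X\le P^{16\eta_0}$, we are done.
\end{proof}

\section{Rankin convolutions twisted by Gauss sums}\label{gauss}
For a class function $\psi$ put
\[
\langle\psi\rangle_X=\sum_L\nu(L)\psi(L)\exp(-\log^2(D/X)).
\]
For $(a,m)=1$ let $\vartheta_{a/m}(L)$ be the mean of $e(aQ(v)/m)$ over the primitive $v\in L/mL$. From now on $c$ is odd and square-free. Define $\psi_c=\prod_{p\mid c}\psi_p$, where
\[
\psi_p=\frac{p^{(n-1)/2}}{p-1}\sum_{a=1}^{p-1}\Big(\frac ap\Big)^{n-1}\vartheta_{a/p}.
\]
By \eqref{scale},
\begin{equation}\label{psi}
(1-p^{-n})\psi_p(L)+1_{n\text{ odd}}\,p^{-\sigma}=p^{-1/2}\,G(L;1/p)\,1_{\kappa_p\text{ odd}}.
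\end{equation}
In particular $\sum_c|\psi_c(L)|\ll D^\epsilon g(L)$.

\begin{prop}\label{twist}
For $b,C\ge1$,
\[
\sum_{\substack{c\le C\\(c,b)=1}}\max_{(a,b)=1}|\langle\psi_c\vartheta_{a/b}\rangle_X|\ll(bC)^\epsilon\Big(b^{-\sigma}+b^{O(1)}\Big(\frac{C^2}X\Big)^{1/8}\Big).
\]
\end{prop}
\begin{proof}
\emph{Step 1: an integral representation.} Let $m=cb$. Let $\mathcal Y_m$ be the probability space of triples $(\Lambda,\Lambda',f)$, where $\Lambda,\Lambda'\in\mathcal X$ and, with $\Pi=\Lambda\cap\Lambda'$, the group $\Lambda/\Pi$ is cyclic of order $m$ with generator $f$. Let $f'\in\Lambda'/\Pi$ satisfy $\omega(f,f')\equiv1/m$. The basis $f,f'$ identifies $\Pi^*/\Pi$ with $(\Z/m)^2$.

Each subgroup $z$ of order $m$ gives a self-dual lattice $\Lambda_z$ between $\Pi$ and $\Pi^*$. Each $U$ gives such a subgroup $\lambda(U)$, the image of $U\cap\Pi^*$. Put
\[
I_\lambda(s)=\int_{\mathcal Y_m}\FF(\Lambda)\overline{\FF(\Lambda')}\sum_{U\colon\lambda(U)=\lambda}H(\Pi^*,U)^{\sigma+s}.
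\]
Since $U\cap\Lambda_z$ has index $m/|z\cap\lambda(U)|$ in $U\cap\Pi^*$, we have
\begin{equation}\label{J}
J_z(s):=\int_{\mathcal Y_m}\FF(\Lambda)\overline{\FF(\Lambda')}E(\Lambda_z,s)=\sum_\lambda\mathcal K_s(z,\lambda)I_\lambda(s),
\end{equation}
where $\mathcal K_s(z,\lambda)=(m/|z\cap\lambda|)^{-2\sigma-2s}$.

For a unit $a$ let $\lambda_a=\langle f+af'\rangle$. Given $\Lambda$ and $U$, the pairs $(\Lambda',f)$ with $\lambda(U)=\lambda_a$ correspond to the primitive $v\in U\cap\Lambda$ modulo $m$, through $v/m\equiv f+af'$. Then $\Lambda'=\Lambda t_{v,-\bar a/m}$. The fibres of $\mathcal Y_m\to\mathcal X$ have $m^{2n+1}\prod_{p\mid m}(1-p^{-2n})$ points. So \eqref{unf} gives
\begin{equation}\label{I}
I_{\lambda_a}(s)=m^{2s}\prod_{p\mid m}(1+p^{-n})^{-1}\;\widetilde W(s)\sum_L\nu(L)\,\vartheta_{\bar a/m}(L)D^{-s}.
\end{equation}

\smallskip\noindent\emph{Step 2: the matrix $\mathcal K_s$ for $-1/8\le\mathrm{Re}\,s\le1$.} It is a tensor product over $p^j\,\|\,m$. The subgroups of order $p^j$ are vertices of the $(p+1)$-regular tree, and the local entries are $x^{\mathrm{dist}(z,\lambda)}$ with $x=p^{-\sigma-s}$. On the whole tree this kernel is $(1-x^2)(1-x\mathcal A+px^2)^{-1}$, where $\mathcal A$ is the adjacency operator. The last factor is a normal operator, with spectrum
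\[
\{(1-\sqrt p\,xe^{i\phi})^{-1}(1-\sqrt p\,xe^{-i\phi})^{-1}:\phi\in\R\}.
\]
As $|\sqrt p\,x|\le2^{-7/8}<\sin(\pi/4)$, its real part is bounded below by a positive constant. So all its compressions have uniformly bounded inverses. In particular the $b$-parts of $\mathcal K_s^{\pm1}$ have entries $\ll b^{O(1)}$.

At $p\mid c$ we need more precision. Let $\beta_p$ be the vector with entries $p^{(n-1)/2}(\frac ap)^{n-1}/(p-1)$ at the $\lambda_a$, and $0$ at the two other lines. Let $\iota_p$ be the constant vector $p^{-2}$. The local matrix has $1$ on the diagonal and $x^2$ elsewhere. Hence
\[
\mathcal K_s\beta_p=(1-x^2)\beta_p+1_{n\text{ odd}}\,x^2p^{(n+3)/2}\iota_p,\qquad\mathcal K_s\iota_p=(1+px^2)\iota_p.
\]
So on the span of $\beta_p$ and $\iota_p$, the matrices of $\mathcal K_s^{\pm1}$ are bounded.

For $c=c_1c_2$ and a subgroup $\lambda$ of order $b$, pair the vector $I$ with $\beta_{c_1}\otimes\iota_{c_2}\otimes\delta_\lambda$. Let $\|I(s)\|$ be the largest modulus of these pairings, and define $\|J(s)\|$ in the same way. By \eqref{J}, each of $\|I(s)\|$, $\|J(s)\|$ is $\ll m^\epsilon b^{O(1)}$ times the other.

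\smallskip\noindent\emph{Step 3: the line $\mathrm{Re}\,s=\epsilon$.} Consider one such pairing. Let $\Lambda''$ agree with $\Lambda$ at the primes dividing $c_1$, and with $\Lambda'$ elsewhere. Integration over $N_U$ replaces $\FF(\Lambda)\overline{\FF(\Lambda')}$ by $\sum_q\FF_q(\Lambda)\overline{\FF_q(\Lambda')}$. Averaging over the data at $c_1$, as in \eqref{I}, turns each term into
\[
O(c_1^{2\epsilon})\,\psi_{c_1}(U\cap\Lambda,q)\,\FF_q(\Lambda)\overline{\FF_q(\Lambda'')}\,H(\Lambda+\Lambda'',U)^{\sigma+s}.
\]
The value of $\psi_{c_1}$ is the same on $U\cap\Lambda''$. By symmetry we may therefore bound the product of the two Fourier terms by $|\FF_q(\Lambda)|^2$.

The index of $U\cap\Lambda$ in $U\cap(\Lambda+\Lambda'')$ divides $c_2b$. It is divisible by $p\mid c_2$ with probability $1/(p^n+1)$, independently for different $p$. So its $2\sigma$-th power has mean $\ll m^\epsilon c_2b^{2\sigma}$. By \eqref{unf},
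\[
\|I(s)\|\ll m^{O(\epsilon)}b^{O(1)}\mathcal B_c,\qquad\mathcal B_c=\sum_{c_1c_2=c}\frac1{c_2}\sum_L\nu(L)|\psi_{c_1}(L)|D^{-\epsilon}.
\]
By \eqref{psi} and Proposition~\ref{noncyc}, $\sum_{c\le C}\mathcal B_c\ll C^\epsilon$.

\smallskip\noindent\emph{Step 4: convexity.} The pairings of $J$ are integrals against the Eisenstein series of level one. Multiply them by the completing factor of \S\ref{eis}, and by a symmetric polynomial which removes the poles. The results are entire of finite order, and invariant under $S\mapsto\sigma-S$. By the Phragm\'en--Lindel\"of principle, their bound on $\mathrm{Re}\,s=\epsilon$ holds in the whole strip. So, by Step 2,
\[
\|I(s)\|\ll m^{O(\epsilon)}b^{O(1)}\mathcal B_c\,e^{O(|s|)}
\]
for $-1/8\le\mathrm{Re}\,s\le\epsilon$, away from $s=0$.

By \eqref{I}, the series $\sum\nu\psi_c\vartheta_{a/b}D^{-s}$ satisfies the same bound, multiplied by $m^{-2\mathrm{Re}\,s}$. The weight in $\langle\cdot\rangle_X$ has Mellin transform $\sqrt\pi e^{s^2/4}$, so we may shift to $\mathrm{Re}\,s=-1/8$. The new integral is $\ll m^{O(\epsilon)}b^{O(1)}\mathcal B_c(m^2/X)^{1/8}$. By Lemma~\ref{equi} and \eqref{hecke}, the residue is
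\[
\ll c^{(n-1)/2}|\varphi(m)|\ll m^\epsilon c^{-1}b^{-\sigma}.
\]
Summing over $c$ finishes the proof.
\end{proof}

For $\ell\ge1$ put
\[
G_{c,\ell}(L)=e(-n/8)\,c^{-1/2}\,G(L;1/(c\ell))
\]
if $|A_p[c\ell]|$ is a non-square for every $p\mid c$, and $G_{c,\ell}(L)=0$ otherwise. Then $G_{c,\ell}(L)=0$ unless $c\mid D$, and
\begin{equation}\label{triv}
|G_{c,\ell}(L)|\le\min\big((\rho\ell)^{1/2},\ \ell^ng(L)\big).
\end{equation}
Let $\ell_0$ be the square-free number with $\ell/\ell_0$ a square.

\begin{cor}\label{twistcor}
$\sum_{c\le C}|\langle G_{c,\ell}\rangle_X|\ll(\ell C)^\epsilon\big(\ell_0^{-1/2}+\ell^{O(1)}(C^2/X)^{1/8}\big)$.
\end{cor}
\begin{proof}
Put $r=(c,\ell)$ and $b=r\ell$. By \eqref{scale}, $G_{c,\ell}$ is $r^{-1/2}$ times an average, with coefficients of modulus one, of products of $G(L;a/b)$ with the expressions \eqref{psi} for $p\mid c/r$. The constants $p^{-\sigma}$ are summable over $p$. Sorting vectors by their content $d$ writes $G(L;a/b)$ as a combination of the $\vartheta_{ad^2/b}$, $d\mid b$, with coefficients at most $(b/d^2)^{n/2}$. Apply Proposition~\ref{twist}, and note that
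\[
(b/d^2)^{n/2}\big(b/(b,d^2)\big)^{-\sigma}\le b_0^{-1/2}\le r^{1/2}\ell_0^{-1/2}.\qedhere
\]
\end{proof}

\section{Bounds for large square divisors and implications}\label{tailsec}
For the rest of the paper we assume that $n$ is odd or that (H) holds.

\subsection{Very large square divisors}
\begin{prop}\label{large}
The $L$ with $D\sim X$ and $p^2\mid D$ for some $p>X^{1/4+\eta_0}$ have mass $O(X^{-\delta})$.
\end{prop}
\begin{proof}
Put $C=2X^{1/2-2\eta_0}$ and $Y=X^{\eta_2}$, where $\eta_2$ is small in terms of $n,\eta_0,\eta_1,\delta_0$. Consider
\[
\mathcal G(L)=\sum_{c\le C}\frac1Y\sum_{\ell\le Y}G_{c,\ell}(L).
\]
By Corollary~\ref{twistcor}, $\langle\mathcal G\rangle_X\ll X^{-\delta}$. The lattices with $D\notin[X^{1/2},X^2]$ are negligible here. So are those with $\rho>X^{\eta_1}$, by \eqref{triv} and Proposition~\ref{noncyc}. Let $\langle\cdot\rangle'$ denote the sum over the remaining lattices. Using $\rho=\max|A[m]|/m$ and Lemma~\ref{small}, we have
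\begin{equation}\label{two}
\langle\mathcal G\rangle'\ll X^{-\delta},\qquad\langle\rho\rangle'\ll X^\epsilon.
\end{equation}

\smallskip\noindent\emph{Step 1: the complete mean is non-negative.} Fix $L$ and $c\mid D$. By \eqref{recip}, $\ell\mapsto G_{c,\ell}(L)$ is periodic, and it is a product of functions on the $\Z_p$. Let $\mathcal M_c(L)$ be its mean. By \eqref{scale}, the values of $\ell$ for which $|A_p/A_p[c\ell]|$ is a non-square for some odd $p$ cancel in the mean. For the other values, the condition at $p\mid c$ says that $|A_p|$ is a non-square. Hence
\[
\mathcal M_c(L)=(cD)^{-1/2}\,\#\{\mu\in A:cQ(\mu)\in\Z\}
\]
if every $p\mid c$ divides $D$ to an odd power, and $\mathcal M_c(L)=0$ otherwise. Put $\mathcal M=\sum_{c\le C}\mathcal M_c\ge0$.

Let $L$ be as in the proposition, and let $c$ be the product of the odd primes dividing $D$ to an odd power. Then $c\le C$. The local factor of $\mathcal M_c(L)$ is $1$ at each odd $p$ with $A_p$ cyclic. At the other primes, count $\mu$ in a largest cyclic subgroup of $A_p$. This gives
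\begin{equation}\label{lower}
\mathcal M(L)\gg\rho(L)^{-2}.
\end{equation}

\smallskip\noindent\emph{Step 2: completing the sum over $\ell$.} Fix a small $\beta>0$. Call an odd square-free $q$ with $1<q\le X^2$ \emph{exceptional} if $|\sum_{\ell\le y}\chi(\ell)(\frac\ell q)|>Y^{1-\beta}$ for some $y\le Y$ and some $\chi\bmod8$.

Write $\ell=\ell_1\ell_2$ with $\ell_1\mid(2D)^\infty$ and $(\ell_2,2D)=1$. By \eqref{recip} and \eqref{scale}, $G_{c,\ell}(L)$ is $(\frac{\ell_2}q)$ times a function of $\ell_2\bmod8$, where $q\mid D$ depends on $c$ and $\ell_1$. It is bounded by $(\rho\ell_1)^{1/2}$.

Suppose that $D$ has no exceptional divisor. Remove the condition $(\ell_2,2D)=1$ by M\"obius inversion. For every $\ell_1$, including $\ell_1>Y$, the sum over $\ell_2\le Y/\ell_1$ then differs from $Y/\ell_1$ times its mean by
\[
\ll X^\epsilon(\rho\ell_1)^{1/2}\min(Y^{1-\beta},Y/\ell_1)\le X^\epsilon\rho^{1/2}Y^{1-\beta/3}\ell_1^{-1/6}.
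\]
Summing over $\ell_1$ and $c\mid D$ gives
\begin{equation}\label{compl}
\mathcal G(L)=\mathcal M(L)+O(X^\epsilon\rho^{1/2}Y^{-\beta/3}).
\end{equation}
For arbitrary $L$ the same argument gives the error $O(X^\epsilon\rho^{1/2})$.

\smallskip\noindent\emph{Step 3: exceptional divisors.} Under (H) there are none, if $\beta$ is small and $X$ is large. Now let $n$ be odd. An exceptional $q$ exceeds $Y^{1/2}$. Restrict $y$ to $O(Y^\beta)$ values, and raise the character sum to a power $j$ with $X^2\le Y^j\le X^3$. Heath-Brown's quadratic large sieve \cite[Cor.~2]{HB2} bounds the sum of the $2j$-th powers over $q\le X^2$ by $O(X^\epsilon Y^{2j})$. So there are $O(X^{8\beta})$ exceptional $q$. The saving in Proposition~\ref{mult} does not depend on $\beta$. Hence, for small $\beta$, the lattices with an exceptional divisor have mass $O(X^{-\delta})$.

By \eqref{two}, \eqref{compl} and Cauchy's inequality we obtain $\langle\mathcal M\rangle'\ll X^{-\delta_1}$, for some $0<\delta_1<\eta_1$. By \eqref{lower}, the lattices of the proposition with $\rho\le X^{\delta_1/3}$ have mass $O(X^{-\delta_1/3})$. Proposition~\ref{noncyc} covers the others.
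\end{proof}

\subsection{The asymptotic formula}
\begin{thm}\label{tail}
Let $F\in S^n_k$. Uniformly in $X$ and $P\ge2$, the $L$ with $D\sim X$ and $p^2\mid D$ for some prime $p>P$ have mass $O(P^{-\delta})$.
\end{thm}
\begin{proof}
We may assume that $F$ is an eigenform and that $P^2\le2X$. If $A_p$ is cyclic and $p^2\mid D$, then $o_p\ge1$, and Propositions~\ref{overl} and \ref{large} apply. If $A_p$ is not cyclic, then $|A[p]|\ge p^2$ and $\rho\ge p$. In that case use Lemma~\ref{small} for $p\le X^{\eta_1}$, and Proposition~\ref{noncyc} for larger $p$.
\end{proof}

Let $\Omega_p$ be the set of half-integral matrices over $\Z_p$ whose discriminant is not divisible by $p^2$ (for $p=2$, is odd). For an eigenform put $\mathfrak S(F)=\prod_p\mathfrak m_p(\Omega_p)$.

\begin{thm}\label{main}
Let $n\ge2$ and $k\ge n+2$. If $n$ is even, assume \textup{(H)}. Then $\mathfrak S(F)>0$ for every eigenform $F\in S_k^n$. If $F=\sum_iF_i$ is any cusp form, written as a sum of orthogonal eigenforms, then
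\[
\lim_{X\to\infty}X^{-k}\sum_{\substack{\det(2T)\le X\\T\text{ fundamental}}}\frac{|a(F,T)|^2}{\varepsilon(T)}=c_{n,k}\sum_i\mathfrak S(F_i)\langle F_i,F_i\rangle .
\]
\end{thm}
\begin{proof}
Impose the conditions $\Omega_p$ for $p\le P$, and apply Lemma~\ref{equi}. By Theorem~\ref{tail}, the remaining conditions change the sum by $O(P^{-\delta}X^k)$. Letting $P\to\infty$ gives the formula.

For an eigenform, the same two results show that $1-\prod_{P<p\le P'}\mathfrak m_p(\Omega_p)\ll P^{-\delta}$ for all $P'$. So $\mathfrak S(F)$ vanishes only if one of its factors does. By the last assertion of Lemma~\ref{equi}, all fundamental coefficients of $F$ would then vanish. But a non-zero cusp form of weight $k\ge n/2+2$ has a non-zero fundamental coefficient \cite[Thm.~1.1]{BD2}.
\end{proof}

\section{Some applications}
\subsection{The Petersson product in terms of fundamental coefficients}
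Let $\mathfrak S$ be the operator on $S_k^n$ which multiplies each eigenform $F$ by $\mathfrak S(F)$. It is positive definite. Polarizing Theorem~\ref{main} gives the following.

\begin{cor}\label{app1}
For all $F,F'\in S_k^n$,
\[
\langle F,F'\rangle=\lim_{X\to\infty}\frac1{c_{n,k}X^k}\sum_{\substack{\det(2T)\le X\\T\text{ fundamental}}}\frac{a(\mathfrak S^{-1}F,T)\,\overline{a(F',T)}}{\varepsilon(T)}.
\]
In particular, the fundamental coefficients of orthogonal eigenforms are asymptotically orthogonal.
\end{cor}

\subsection{Fundamental matrices with large minimum}
\begin{cor}\label{app2}
Let $0\neq F\in S_k^n$. For every large $X$ there is a fundamental $T$ with $\det(2T)\sim X$ and
\[
\min(T)\gg\det(T)^{1/n},\qquad|a(F,T)|\gg\det(T)^{\frac k2-\frac{n+1}4}.
\]
\end{cor}
\begin{proof}
Apply Parseval's formula on the region of classes $Y$ with $\det Y\asymp1/X$ and $\min(Y^{-1})\le2\eta X^{1/n}$. The relative volume of this region tends to $0$ with $\eta$, and $\FF$ is bounded. So the mass of the $T$ with $D\sim X$ and $\min(T)\le\eta X^{1/n}$ tends to $0$ with $\eta$, uniformly in $X$. By Theorem~\ref{main}, for small $\eta$ the other fundamental $T$ with $D\sim X$ have mass $\gg1$. There are $O(X^\sigma)$ classes, so one of them has $\alpha(L)\gg X^{-\sigma}$.
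\end{proof}

For example, let $S,S'$ be even unimodular lattices of rank $2k$ whose theta series first differ in degree $n$, with $n$ as in Theorem~\ref{main}. Their difference is a non-zero cusp form. So the corollary applies to the differences $A(S,T)-A(S',T)$ of representation numbers.

\begin{thebibliography}{BSW}
\bibitem[BSW]{BSW} M. Bhargava, A. Shankar, X. Wang, \emph{Squarefree values of polynomial discriminants I}, Invent. Math. 228 (2022).
\bibitem[BD1]{BD1} S. B\"ocherer, S. Das, \emph{Petersson norms of not necessarily cuspidal Jacobi modular forms and applications}, Adv. Math. 336 (2018).
\bibitem[BD2]{BD2} S. B\"ocherer, S. Das, \emph{On fundamental Fourier coefficients of Siegel modular forms}, J. Inst. Math. Jussieu 21 (2022).
\bibitem[BR]{BR} S. B\"ocherer, S. Raghavan, \emph{On Fourier coefficients of Siegel modular forms}, J. Reine Angew. Math. 384 (1988).
\bibitem[CL]{CL} G. Chenevier, J. Lannes, \emph{Automorphic forms and even unimodular lattices}, Springer, 2019.
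\bibitem[DS]{DS} S. Das, A. Sarkar, \emph{Statistics of fundamental Fourier coefficients of cusp forms}, arXiv:2611.30687.
\bibitem[Ek]{Ek} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Pauli 40 (1991).
\bibitem[HB1]{HB1} D. R. Heath-Brown, \emph{The square sieve and consecutive square-free numbers}, Math. Ann. 266 (1984).
\bibitem[HB2]{HB2} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. 72 (1995).
\bibitem[JLS]{JLS} J. J\"a\"asaari, S. Lester, A. Saha, \emph{On fundamental Fourier coefficients of Siegel cusp forms of degree 2}, J. Inst. Math. Jussieu 22 (2023).
\bibitem[Ka]{Ka} V. L. Kalinin, \emph{Eisenstein series on the symplectic group}, Math. USSR Sb. 32 (1977).
\bibitem[KM]{KM} D. Kleinbock, G. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. (2) 171 (1996).
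\bibitem[Mi]{Mi} S. Mizumoto, \emph{Eisenstein series for Siegel modular groups}, Math. Ann. 297 (1993).
\bibitem[M\"u]{Mu} W. M\"uller, \emph{On the singularities of residual intertwining operators}, Geom. Funct. Anal. 10 (2000).
\bibitem[Pr]{Pr} \emph{Prime-discriminant Fourier coefficients of Siegel and Hermitian cusp forms on congruence subgroups}, arXiv:2612.50375.
\bibitem[Sa]{Sa} A. Saha, \emph{Siegel cusp forms of degree 2 are determined by their fundamental Fourier coefficients}, Math. Ann. 355 (2013).
\bibitem[St]{St} F. Str\"omberg, \emph{Weil representations associated with finite quadratic modules}, Math. Z. 275 (2013).
\bibitem[WY]{WY} H. Wang, S. Yi, \emph{An unconditional $5/12$ saving for Fourier coefficients of Siegel cusp forms of degree two}, arXiv:2612.27136.
\end{thebibliography}
\end{document}
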